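\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Patterns of equal frequency in random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elizalde and Martinez showed that two ordinal patterns related by certain flips are equally likely in every random walk, and they conjectured the converse. We prove the converse for all patterns when the walk has dimension at least two, and in that setting we find all polynomial identities among pattern probabilities. For walks on the line in a random environment, we prove it with the second moment of the probability in place of its mean. The original one-dimensional conjecture remains open. We show that any two patterns that are equally likely in every walk on the line share the joint distribution of four statistics, and we deduce the conjecture for three infinite families.
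\end{abstract}

\maketitle

\section{Introduction}

Much can be learned about a time series from the relative order of its values alone. Following Bandt and Pompe~\cite{BP}, one records the permutation formed by each window of $n$ consecutive observations, called its ordinal pattern, and counts how often each permutation appears; see Amig\'o~\cite{Amigo} for a survey. When two series are observed together, one also counts the windows in which both show the same pattern, as proposed by Schnurr~\cite{Schnurr}. Such counts are interpreted by comparison with a random model, and random walks are a standard choice~\cite{DM}.

Exact pattern probabilities in random walks are known only in special cases. Bandt and Shiha~\cite{BS} treated short patterns with Gaussian steps. Denoncourt~\cite{Den} gave formulas for uniform and Laplace steps, and for arbitrary symmetric steps when the pattern is ``almost consecutive.'' In this paper we ask which identities among pattern probabilities hold whatever the steps are.

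Let $n\ge2$ and $m=n-1$. A vector $x\in\RR^m$ of steps determines the positions $z_1=0$ and $z_{i+1}=x_1+\dots+x_i$. For $\pi\in S_n$, let $D_\pi$ be the set of $x$ such that $z_i<z_k$ whenever $\pi(i)<\pi(k)$. Now let $X_1,\dots,X_m$ be independent steps with a common distribution $\mu$ on $\RR^d$. We say that $\pi$ \emph{occurs} if it is the pattern of each of the $d$ coordinates of the walk, and we write $P_\mu(\pi)$ for the probability of this event. Equivalently, the positions are ordered according to $\pi$ in the coordinatewise order of $\RR^d$. For $d=1$ this is the usual notion. We call $\mu$ \emph{continuous} if it has a density.

Elizalde and Martinez~\cite{EM} write $\pi\sim\tau$ if some permutation of the coordinates carries $D_\pi$ onto $D_\tau$. Such patterns clearly satisfy $P_\mu(\pi)=P_\mu(\tau)$ for all $\mu$. The main theorem of~\cite{EM} describes the classes of $\sim$ by flips of blocks. It leaves open whether two patterns can be equally likely for some other reason, and its authors conjecture that for $d=1$ they cannot.

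We prove that they cannot when $d\ge2$. More strongly, every polynomial identity among the probabilities $P_\mu(\pi)$ then follows from flips and from an evident product rule. We also obtain the same classes from second moments of walks on the line. Both hypotheses are stronger than equality for $d=1$, and we do not settle the conjecture in its original form. For $d=1$ we prove a necessary condition valid for all patterns, and we use it to establish the conjecture for three families.

The results are stated in Section~\ref{Equivalence}. Section~\ref{Cones} contains the proofs for $d\ge2$ and for second moments, and Sections~\ref{Faces} and~\ref{Forests} develop the tools needed for $d=1$. Section~\ref{Future} discusses what remains to be done.

\section{Equivalence and Equal Frequency}\label{Equivalence}

We first recall the terminology of~\cite{EM}. A \emph{cylindrical block} of $\pi\in S_n$ consists of entries whose values are consecutive and whose positions are consecutive modulo $n$. It is \emph{bordered} if its two end positions hold its least and greatest values. A \emph{flip} rotates such a block by $180^\circ$; if the block wraps around, its left and right parts trade sides and the other entries slide to make room. The \emph{reverse-complement} rotates the whole permutation. Flips enter our arguments only through the following result.

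\begin{thm}[{\cite[Theorem 2.1]{EM}; see also~\cite{Mar}}]\label{EMthm}
Two permutations satisfy $\pi\sim\tau$ exactly when they are connected by flips of bordered cylindrical blocks and reverse-complements.
\end{thm}

An \emph{environment} consists of continuous distributions $\mu_1,\dots,\mu_k$ on $\RR$ and probabilities $\lambda_1,\dots,\lambda_k$ with sum $1$. Each step of a walk on the line independently chooses the distribution $\mu_i$ with probability $\lambda_i$, and is then drawn from it. Let $Q(\pi)$ be the conditional probability of $\pi$ given these choices. Then
\begin{equation}\label{moments}
\EX\,Q(\pi)=P_\mu(\pi)\ \text{ for }\mu=\sum_i\lambda_i\mu_i,
\qquad
\EX\,Q(\pi)^2=P_\nu(\pi)\ \text{ for }\nu=\sum_i\lambda_i\,\mu_i\otimes\mu_i.
\end{equation}
Thus the conjecture of~\cite{EM} says that the first moment of $Q(\pi)$ determines the class of $\pi$. Our main theorem shows that the second moment does.

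\begin{thm}\label{Main}
Let $\pi,\tau\in S_n$ and let $d\ge2$. The following are equivalent.
\begin{enumerate}[(a)]
\item The permutations $\pi$ and $\tau$ are connected by flips of bordered cylindrical blocks and reverse-complements.
\item $P_\mu(\pi)=P_\mu(\tau)$ for every continuous distribution $\mu$ on $\RR^d$.
\item $\EX\,Q(\pi)^2=\EX\,Q(\tau)^2$ for every environment.
\end{enumerate}
\end{thm}

There is one more evident source of identities. Call a position $k$ with $1<k<n$ a \emph{cut} of $\pi$ if the entries on one side of it are all smaller than $\pi(k)$ and those on the other side are all larger. If $\pi'$ and $\pi''$ are the patterns of $\pi(1)\cdots\pi(k)$ and $\pi(k)\cdots\pi(n)$, then $D_\pi=D_{\pi'}\times D_{\pi''}$, and so $P_\mu(\pi)=P_\mu(\pi')P_\mu(\pi'')$. For $d\ge2$, flips and cuts account for all polynomial identities.

\begin{thm}\label{Algebraic}
Let $d\ge2$, and let $\mathcal R$ be a set of representatives for $\sim$ on the permutations without cuts, of all lengths $n\ge2$. The functions $\mu\mapsto P_\mu(\pi)$ for $\pi\in\mathcal R$, defined on the continuous distributions on $\RR^d$, are algebraically independent over $\RR$.

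Moreover, there is an $L^1$-dense set of continuous distributions $\mu$, each of which satisfies $P_\mu(\pi)\ne P_\mu(\tau)$ for every $n$ and all $\pi\not\sim\tau$ in $S_n$.
\end{thm}

We turn to $d=1$. Write $\pi\approx\tau$ if $P_\mu(\pi)=P_\mu(\tau)$ for every continuous distribution $\mu$ on $\RR$. As in~\cite{EM}, we use the $m\times m$ matrix $L(\pi)$ with entries
\[
L(\pi)_{ij}=\begin{cases}\sgn(\pi(i+1)-\pi(i))&\text{if $j+\frac12$ lies between $\pi(i)$ and $\pi(i+1)$,}\\ 0&\text{otherwise.}\end{cases}
\]
Its rows correspond to steps, and its columns to \emph{levels}. The differences $y_j=z_{\pi^{-1}(j+1)}-z_{\pi^{-1}(j)}$ satisfy $x=L(\pi)y$ and $y=L(\pi^{-1})x$. Hence, as observed in~\cite{EM},
\begin{equation}\label{L}
L(\pi)^{-1}=L(\pi^{-1}),\qquad D_\pi=L(\pi)\,\RR_{>0}^m.
\end{equation}

\begin{definition}
For $1\le j\le m$, let $a_j$ and $b_j$ be the numbers of entries $1$ and $-1$ in column $j$ of $L(\pi)$, and let
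\[
\alpha_j=\sum_{i:\,\pi(i)<\pi(i+1)}L(\pi^{-1})_{ji},\qquad
\beta_j=\sum_{i:\,\pi(i)>\pi(i+1)}L(\pi^{-1})_{ji}.
\]
The \emph{signature} of $\pi$ is the multiset of the $m$ quadruples $(a_j,b_j,\alpha_j,\beta_j)$.
\end{definition}

In words, $a_j$ and $b_j$ count the upward and downward steps that cross level $j$. The numbers $\alpha_j$ and $\beta_j$ count the upward and downward steps taken between the entries $j$ and $j+1$, with a minus sign if $j+1$ comes first. For example, the signature of $1423$ is
\[
\{(1,0,1,1),\ (2,1,1,0),\ (1,1,-1,-1)\}.
\]

\begin{thm}\label{Signature}
If $\pi,\tau\in S_n$ and $\pi\approx\tau$, then $\pi$ and $\tau$ have the same signature.
\end{thm}

Denoncourt's formula for Laplace steps~\cite{Den} shows that the product of the level counts $a_j+b_j$ is an invariant of $\approx$. Theorem~\ref{Signature} recovers all of these counts, all of the differences $\alpha_j+\beta_j=\pi^{-1}(j+1)-\pi^{-1}(j)$, and the way in which they are paired.

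\begin{thm}\label{Families}
Suppose that $\pi\in S_n$ is one of the following:
\begin{enumerate}[(1)]
\item a cyclic shift of a permutation that first increases and then decreases;
\item almost consecutive, meaning that $|\pi^{-1}(j+1)-\pi^{-1}(j)|\le2$ for all $j$;
\item layered, meaning that $\pi(i+1)\ge\pi(i)-1$ for all $i$.
\end{enumerate}
Then, for every $\tau\in S_n$, we have $\pi\approx\tau$ if and only if $\pi\sim\tau$.
\end{thm}

\section{Symmetrized Cones}\label{Cones}

In this section we convert identities among probabilities into identities among rational functions. It is convenient to work with a larger family of sets than the $D_\pi$.

\begin{definition}
A \emph{cone} is a set $D=\{\sum_j y_jc_j: y_1,\dots,y_m>0\}$ that lies in one open orthant of $\RR^m$, where $c_1,\dots,c_m$ is a basis of the lattice $\ZZ^m$. We call the $c_j$ its \emph{generators}, we write $r_1,\dots,r_m$ for the dual basis, and we set
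\[
F_D(s)=\prod_{j=1}^m\frac1{\ip s{c_j}}.
\]
\end{definition}

The generators are determined by $D$ up to order, since they are the primitive integer vectors on its extreme rays. By~\eqref{L}, each $D_\pi$ is a cone. Its generators are the columns of $L(\pi)$, and the $r_j$ are the rows of $L(\pi^{-1})$. Cartesian products of cones are cones, and $S_m$ acts on cones by permuting coordinates.

Identify $(\RR^m)^d$ with $(\RR^d)^m$. For a finite signed measure $\nu$ on $\RR^d$, put $P_\nu(D)=\nu^{\otimes m}(D^d)$. Then $P_\mu(D_\pi)=P_\mu(\pi)$, and $P_\nu(\rho D)=P_\nu(D)$ for $\rho\in S_m$.

Let $\kappa_D$ be real numbers indexed by the cones in $\RR^m$, only finitely many of them nonzero. Define
\[
\Psi(\nu)=\sum_D\kappa_DP_\nu(D),\qquad \bar\kappa_D=\sum_{\rho\in S_m}\kappa_{\rho D}.
\]
Note that $\bar\kappa_D=0$ exactly when $\kappa$ sums to zero on the orbit of $D$. For fixed measures $\nu_i$, the function $\Psi(\sum_i\lambda_i\nu_i)$ is a homogeneous polynomial of degree $m$ in the $\lambda_i$. If it vanishes whenever the $\lambda_i$ are nonnegative with sum $1$, then it vanishes identically. When there are $m$ measures, its coefficient of $\lambda_1\cdots\lambda_m$ is
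\begin{equation}\label{polar}
\sum_D\bar\kappa_D\,(\nu_1\otimes\dots\otimes\nu_m)(D^d).
\end{equation}

For real $\sigma\ne0$, let $\eta_\sigma$ be the distribution with density $|\sigma|e^{-\sigma x}$ on the half-line $\sigma x>0$. If $s$ lies in the open orthant $O$, the substitution $x=\sum_jy_jc_j$ gives
\begin{equation}\label{laplace}
(\eta_{s_1}\otimes\dots\otimes\eta_{s_m})(D)=
\begin{cases}|s_1\cdots s_m|\,F_D(s)&\text{if }D\subseteq O,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{transform}
Let $d\ge1$, and suppose that $\Psi(\mu)=0$ for all continuous distributions $\mu$ on $\RR^d$. Then, for each open orthant $O$, we have the identity of rational functions
\[
\sum_{D\subseteq O}\bar\kappa_D\,F_D(s^{(1)})\cdots F_D(s^{(d)})=0.
\]
\end{lem}

\begin{proof}
Take $s^{(1)},\dots,s^{(d)}\in O$, and let $\nu_i$ be the product of the distributions $\eta_{s^{(k)}_i}$ for $1\le k\le d$. Every mixture of the $\nu_i$ is continuous, so~\eqref{polar} vanishes. By~\eqref{laplace}, the identity holds on the open set $O^d$, and hence as an identity of rational functions.
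\end{proof}

The functions $F_D(s)$ satisfy many linear relations, coming from partial fractions. The next lemma shows that none of them survives the introduction of a second set of variables.

\begin{lem}\label{independent}
If $d\ge2$, the functions $F_D(s^{(1)})\cdots F_D(s^{(d)})$, for the cones $D$ in a fixed open orthant $O$, are linearly independent.
\end{lem}

\begin{proof}
Fix a cone $D\subseteq O$ with generators $c_j$ and dual basis $r_j$. Choose any $s^{(3)},\dots,s^{(d)}\in O$, and let
\[
s^{(1)}=\sum_jq^jr_j,\qquad s^{(2)}=\sum_jq^{-j}r_j.
\]
Let $c=\sum_jn_jc_j$ be a nonzero vector, and let $n_g$ and $n_h$ be its first and last nonzero coefficients. As $q\to\infty$,
\[
\ip{s^{(1)}}c\ip{s^{(2)}}c=\Bigl(\sum_jn_jq^j\Bigr)\Bigl(\sum_jn_jq^{-j}\Bigr)=(n_gn_h+o(1))\,q^{h-g}.
\]
For a cone $E\subseteq O$, it follows that $F_E(s^{(1)})F_E(s^{(2)})$ is defined for large $q$, and that it tends to $0$ unless every generator of $E$ is a multiple of some $c_j$. In that case $E=D$, since generators are primitive and lie in the closure of $O$. For $E=D$ the product equals $1$. Taking this limit in a linear relation shows that the coefficient of $D$ is zero.
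\end{proof}

\begin{prop}\label{orbits}
Suppose that one of the following holds.
\begin{enumerate}[(1)]
\item For some $d\ge2$, we have $\Psi(\mu)=0$ for all continuous distributions $\mu$ on $\RR^d$.
\item With $d=2$, we have $\Psi(\sum_i\lambda_i\,\mu_i\otimes\mu_i)=0$ for every environment.
\end{enumerate}
Then $\kappa$ sums to zero on every $S_m$-orbit of cones.
\end{prop}

\begin{proof}
Case (1) follows from Lemmas~\ref{transform} and~\ref{independent}.

In case (2), $\Psi$ vanishes on all real linear combinations of measures $\mu\otimes\mu$ with $\mu$ a continuous distribution, by the remark preceding~\eqref{polar}. These combinations include
\[
\mu\otimes\mu'+\mu'\otimes\mu=4\,\tfrac{\mu+\mu'}2\otimes\tfrac{\mu+\mu'}2-\mu\otimes\mu-\mu'\otimes\mu'.
\]
Take $s,t$ in an open orthant $O$ and $\varepsilon>0$, and put $\nu_i=\eta_{s_i}\otimes\eta_{\varepsilon t_i}+\eta_{\varepsilon t_i}\otimes\eta_{s_i}$. For $A\subseteq[m]$ with complement $A'$, let $s_A$ be obtained from $s$ by setting the coordinates in $A'$ to zero. Equations~\eqref{polar} and~\eqref{laplace} give
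\begin{equation}\label{mixed}
\sum_{D\subseteq O}\bar\kappa_D\sum_{A\subseteq[m]}F_D(s_A+\varepsilon t_{A'})\,F_D(\varepsilon t_A+s_{A'})=0.
\end{equation}
A generator $c$ of $D$ contributes $\ip{s_A+\varepsilon t_{A'}}c\ip{\varepsilon t_A+s_{A'}}c$ to the denominator. This equals $\varepsilon\ip sc\ip tc$ if the support of $c$ lies in $A$ or in $A'$, and it has a positive limit as $\varepsilon\to0$ otherwise.

Let $N_D$ be the number of sets $A$ for which the first alternative holds for all generators of $D$. Then $N_D\ge1$, because $A=\emptyset$ is such a set. Multiplying~\eqref{mixed} by $\varepsilon^m$ and letting $\varepsilon\to0$, we obtain
\[
\sum_{D\subseteq O}\bar\kappa_DN_D\,F_D(s)F_D(t)=0.
\]
By Lemma~\ref{independent}, every $\bar\kappa_D$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorem~\ref{EMthm}, condition (a) says that $D_\pi$ and $D_\tau$ lie in the same orbit. This implies (b), and it implies (c) by~\eqref{moments}. For the converses, apply Proposition~\ref{orbits} to $\Psi(\nu)=P_\nu(D_\pi)-P_\nu(D_\tau)$.
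\end{proof}

\begin{proof}[Proof of Theorem~\ref{Algebraic}]
Suppose that a polynomial in the $P_\mu(\pi)$, $\pi\in\mathcal R$, vanishes for all continuous $\mu$. Give weight $n-1$ to the variable of a permutation of length $n$. Let $\nu$ be a continuous distribution under which the first coordinate is positive and the second is negative. A step drawn from $\nu$ prevents every pattern, so
\[
P_{\lambda\mu+(1-\lambda)\nu}(\pi)=\lambda^{n-1}P_\mu(\pi)\qquad(\pi\in S_n,\ 0\le\lambda\le1).
\]
Thus the terms of each total weight vanish separately, and we may assume that all terms have the same weight $m\ge1$. A monomial $P_\mu(\pi_1)\cdots P_\mu(\pi_k)$ then equals $P_\mu(D)$ for the cone $D=D_{\pi_1}\times\dots\times D_{\pi_k}$ in $\RR^m$. By Proposition~\ref{orbits}, it suffices to show that the orbit of $D$ determines the monomial.

Associate a graph to a cone by joining two coordinates if some $r_j$ is nonzero in both. For $D_\pi$, suppose that the coordinates $i-1$ and $i$ are not joined. Then no two consecutive values of $\pi$ lie on opposite sides of position $i$. The values below $\pi(i)$ are therefore all on one side, and so are the values above $\pi(i)$. Since both sides are nonempty, $i$ is a cut. Hence the graph of $D_\pi$ is connected when $\pi$ has no cuts.

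It follows that the cones $D_{\pi_1},\dots,D_{\pi_k}$ are the projections of $D$ onto the components of its graph. So the orbit of $D$ determines the multiset of their orbits, and thus the monomial.

For the last statement, recall that the probability densities on $\RR^d$ form a complete metric space under the $L^1$ distance. Fix $\pi\not\sim\tau$. The function $P_\mu(\pi)-P_\mu(\tau)$ is continuous on this space, and it is nonzero at some $\mu_0$ by Theorem~\ref{Main}. On the segment from any $\mu$ to $\mu_0$ it is a nonzero polynomial, so its zero set is closed and nowhere dense. There are countably many pairs $\pi,\tau$, and Baire's theorem completes the proof.
\end{proof}

\section{Faces and Signatures}\label{Faces}

In this section and the next, we take $d=1$ and assume that $\pi\approx\tau$. Let $O$ be the open orthant containing $D=D_\pi$. Let $U$ and $V$ be the sets of coordinates that are positive and negative on $O$, and let $G\le S_m$ be the subgroup that preserves both. By Lemma~\ref{transform},
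\[
\sum_{\rho\in G}F_{\rho D}=\sum_{\rho\in S_m:\ \rho D_\tau\subseteq O}F_{\rho D_\tau}.
\]
The left side is positive on $O$, so some permutation of the coordinates takes $D_\tau$ to a cone $D'\subseteq O$. In particular, $\pi$ and $\tau$ have equally many descents, and
\begin{equation}\label{basic}
\sum_{\rho\in G}F_{\rho D}=\sum_{\rho\in G}F_{\rho D'}.
\end{equation}

We cannot match the terms of~\eqref{basic} directly. Instead we apply linear operations to it, and then specialize so that all terms on each side become equal. The first operation is a version of the polarity principle for cones~\cite{Bar}. We give a short proof using residues, in the spirit of~\cite{BV}.

\begin{lem}\label{duality}
Let $B_1,\dots,B_k$ be bases of a lattice $\Lambda$, with dual bases $B_1^*,\dots,B_k^*$, and let $\kappa_1,\dots,\kappa_k\in\RR$. Then, as identities of rational functions,
\[
\sum_i\kappa_i\prod_{c\in B_i}\frac1{\ip sc}=0
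\qquad\text{implies}\qquad
\sum_i\kappa_i\prod_{r\in B_i^*}\frac1{\ip rx}=0.
\]
\end{lem}

\begin{proof}
We use induction on the rank. In rank $0$, both identities say that $\sum_i\kappa_i=0$. Negating an element of $B_i$ negates both of its products, so we may assume that any two parallel vectors in $\bigcup_iB_i$ are equal. Write $F_i^*(x)$ for the product over $B_i^*$, and let $r_{i,c}\in B_i^*$ be dual to $c\in B_i$.

Fix $c\in\bigcup_iB_i$. Multiply the first identity by $\ip sc$ and restrict it to the hyperplane $\ip sc=0$. The terms with $c\notin B_i$ vanish. What remains is an identity of the same kind for the bases $B_i\setminus\{c\}$ of $\Lambda/\ZZ c$, whose dual bases are $B_i^*\setminus\{r_{i,c}\}$. By induction,
\[
\sum_{i:\,c\in B_i}\kappa_i\ip{r_{i,c}}x\,F_i^*(x)=0.
\]
Multiply this by the vector $c$ and sum over $c$. Since $\sum_{c\in B_i}\ip{r_{i,c}}x\,c=x$, the result is $\bigl(\sum_i\kappa_iF_i^*(x)\bigr)x=0$.
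\end{proof}

The second operation keeps a face of a cone and dualizes the rest. The pairing of a face with its normal directions is modeled on the Dehn invariant. Let $E$ be a cone with generators $c_j$ and dual basis $r_j$, and let $W$ be a subspace of $\RR^m$. If $W$ is spanned by $\{c_j:j\in J\}$ for some $J\subseteq[m]$, set
\[
H_{E,W}(s,x)=\prod_{j\in J}\frac1{\ip s{c_j}}\ \prod_{j\notin J}\frac1{\ip{r_j}x}.
\]
Otherwise set $H_{E,W}=0$.

\begin{lem}\label{face}
If a finite sum $\sum_E\kappa_EF_E$ is zero, then $\sum_E\kappa_EH_{E,W}=0$ for every subspace $W$.
\end{lem}

\begin{proof}
We may assume that $W$ is spanned by integer vectors. Take generic $s\in\RR^m$ and generic $t\in W^\perp$. At most $\dim W$ generators of $E$ lie in $W$, with equality exactly when they span $W$. Hence, as $\varepsilon\to0$, the function $\varepsilon^{\dim W}F_E(t+\varepsilon s)$ tends to
\[
\prod_{j\in J}\frac1{\ip s{c_j}}\ \prod_{j\notin J}\frac1{\ip t{c_j}}
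\]
if $W$ is spanned by $\{c_j:j\in J\}$, and to $0$ if there is no such $J$. In the first case, $\{c_j:j\notin J\}$ projects to a basis of $\ZZ^m/(W\cap\ZZ^m)$, whose dual basis is $\{r_j:j\notin J\}$. Take this limit in $\sum_E\kappa_EF_E=0$, and apply Lemma~\ref{duality} in the variable $t$ with $s$ fixed.
\end{proof}

We now add these identities over families of subspaces defined by divisibility.

\begin{proof}[Proof of Theorem~\ref{Signature}]
By~\eqref{basic} and Lemma~\ref{face}, every subspace $W$ satisfies
\begin{equation}\label{W}
\sum_{\rho\in G}H_{\rho D,W}(s,x)=\sum_{\rho\in G}H_{\rho D',W}(s,x).
\end{equation}
Let $\sigma_1,\sigma_2,\xi_1,\xi_2$ be indeterminates. Set $s_i=\sigma_1$ and $x_i=\xi_1$ for $i\in U$, and set $s_i=-\sigma_2$ and $x_i=\xi_2$ for $i\in V$. These vectors are fixed by $G$. So for every cone $\rho D$, with generators indexed by the levels of $\pi$, we have
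\[
\ip s{c_j}=w_j:=a_j\sigma_1+b_j\sigma_2,\qquad
\ip{r_j}x=\ell_j:=\alpha_j\xi_1+\beta_j\xi_2.
\]
These linear forms are nonzero, since $a_j+b_j\ge1$ and $\alpha_j+\beta_j=\pi^{-1}(j+1)-\pi^{-1}(j)\ne0$. The same holds for the cones $\rho D'$, with the forms $w_j'$ and $\ell_j'$ defined from $\tau$. The specialization of~\eqref{W} is therefore legitimate. Taking $W=0$ gives
\begin{equation}\label{ell}
\prod_j\ell_j=\prod_j\ell_j'.
\end{equation}

Define $\varphi:\ZZ^m\to\ZZ^2$ by $\varphi(v)=\bigl(\sum_{i\in U}v_i,\,-\sum_{i\in V}v_i\bigr)$. The generators of each $\rho D$ satisfy $\varphi(c_j)=(a_j,b_j)$. Fix a nonzero pair $(a,b)$ of nonnegative integers. Let $K$ be the set of levels $j$ of $\pi$ for which $(a_j,b_j)$ is an integer multiple of $(a,b)$, and define $K'$ in the same way for $\tau$.

Call $W$ \emph{admissible} if $\varphi(W\cap\ZZ^m)\subseteq\ZZ\cdot(a,b)$. If $W$ is spanned by the generators $\{c_j:j\in J\}$ of $\rho D$, then they form a basis of the lattice $W\cap\ZZ^m$. So $W$ is admissible exactly when $J\subseteq K$. The sum of the left side of~\eqref{W} over all admissible $W$ is thus
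\[
|G|\sum_{J\subseteq K}\ \prod_{j\in J}\frac1{w_j}\prod_{j\notin J}\frac1{\ell_j}
=\frac{|G|}{\prod_j\ell_j}\ \prod_{j\in K}\Bigl(1+\frac{\ell_j}{w_j}\Bigr),
\]
and similarly on the right. Use~\eqref{ell}, and multiply $\xi_1$ and $\xi_2$ by a new indeterminate $\zeta$, to obtain
\[
\prod_{j\in K}\Bigl(1+\zeta\,\frac{\ell_j}{w_j}\Bigr)=\prod_{j\in K'}\Bigl(1+\zeta\,\frac{\ell_j'}{w_j'}\Bigr).
\]
These are polynomials in $\zeta$ over the field $\RR(\sigma_1,\sigma_2,\xi_1,\xi_2)$. Comparing their roots, we see that the multisets $\{\ell_j/w_j:j\in K\}$ and $\{\ell_j'/w_j':j\in K'\}$ are equal.

We claim that they remain equal when restricted to the levels whose first two statistics are exactly $(a,b)$. This follows by downward induction on $a+b$. There are no such levels when $a+b>m$, and the induction hypothesis lets us remove the contributions of $(2a,2b),(3a,3b),\dots$ from both multisets. On the remaining levels, all $w_j$ and $w_j'$ equal $a\sigma_1+b\sigma_2$. Hence the multisets of their forms $\ell_j$ and $\ell_j'$ agree. Since $(a,b)$ was arbitrary, the signatures are equal.
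\end{proof}

\section{Alternating Forests}\label{Forests}

For each family in Theorem~\ref{Families}, the signature forces the cone of $\tau$ to have the same special form as that of $\pi$. In the first two cases, this form is described by a forest.

\begin{definition}
An \emph{alternating forest} is a rooted forest in which every vertex has a sign, opposite to the sign of its parent if it has one. For such a forest $T$ on $[m]$, let $T_i$ be the set consisting of $i$ and its descendants, and define
\[
\Omega_T=\{y\in\RR^m_{>0}: y_i>y_k\text{ whenever $i$ is a child of $k$}\},\qquad
\Phi_T(t)=\prod_{i=1}^m\Bigl(\sum_{k\in T_i}t_k\Bigr)^{-1}.
\]
\end{definition}

The set $\Omega_T$ is a cone generated by the indicator vectors of the sets $T_i$. Thus $\Phi_T$ is the Laplace transform of its indicator function. The proof of the next lemma follows the irreducibility method that Hasebe and Tsujie~\cite{HT} used to distinguish rooted trees.

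\begin{lem}\label{forest}
Let $T$ and $T'$ be alternating forests on $[m]$, both with sign $+$ on $U$ and sign $-$ on $V$. If $\sum_{\rho\in G}\Phi_{\rho T}$ and $\sum_{\rho\in G}\Phi_{\rho T'}$ are proportional, then $T'=\rho T$ for some $\rho\in G$.
\end{lem}

\begin{proof}
List the vertices of $T$ in every order that puts parents before children, and let $\Sh(T)$ be the formal sum of the resulting words of signs. Suppose that $y\in\RR^m_{>0}$ has distinct coordinates, and that the signs of the vertices, read in increasing order of $y_i$, spell the word $\omega$. Then the number of $\rho\in G$ with $y\in\Omega_{\rho T}$ is the coefficient of $\omega$ in $\Sh(T)$. By uniqueness of the Laplace transform, $\Sh(T)$ and $\Sh(T')$ are proportional. We show, by induction on the number of vertices, that this makes $T$ and $T'$ isomorphic as signed rooted forests. The empty case is trivial.

By Radford's theorem~\cite{Rad}, the real span of words under the shuffle product is a polynomial ring, and so it has unique factorization. The element $\Sh(T)$ is the shuffle product of the elements $\Sh(R)$ over the trees $R$ of $T$. We check that these factors are irreducible.

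For a sign $\epsilon$, let $\partial_\epsilon$ delete the first letter of a word that begins with $\epsilon$, and send all other words to zero. This is a derivation for the shuffle product. For $f\ne0$, let $\delta_\epsilon(f)$ be the largest $k$ with $\partial_\epsilon^kf\ne0$, and put $\delta=\delta_++\delta_-$. The ring is a domain of characteristic zero, so Leibniz's rule gives $\delta(fg)=\delta(f)+\delta(g)$. Also, $\delta(f)=0$ only if $f$ is constant. If the root of $R$ has sign $\epsilon$, then every word of $\Sh(R)$ begins with $\epsilon$, and none begins with $\epsilon\epsilon$. Hence $\delta(\Sh(R))=1$, and $\Sh(R)$ is irreducible.

Unique factorization now pairs the trees $R$ of $T$ with the trees $R'$ of $T'$ so that $\Sh(R)$ and $\Sh(R')$ are proportional. Paired trees have roots of the same sign $\epsilon$. Applying $\partial_\epsilon$ shows that the forests obtained by deleting these roots have proportional sums. They are isomorphic by induction, and so are $R$ and $R'$.
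\end{proof}

\begin{proof}[Proof of Theorem~\ref{Families}]
We know that $\pi\sim\tau$ implies $\pi\approx\tau$. Assume that $\pi\approx\tau$, so that~\eqref{basic} holds and the signatures agree. We must find $\rho\in G$ with $D'=\rho D$. Let $e_1,\dots,e_m$ be the standard basis of $\RR^m$.

(1) For each $j$, the values $1,\dots,j$ occupy cyclically consecutive positions in $\pi$, so $a_j+b_j\le2$. By Theorem~\ref{Signature}, the same bound holds for $\tau$. The crossings of a level alternate in direction, so $|a_j-b_j|\le1$. Every generator of $D$ or $D'$ therefore has the form $\pm e_i$, or $e_i-e_k$ with $i\in U$ and $k\in V$.

Put $e_0=0$, and regard a generator $\pm(e_i-e_k)$ as an edge $ik$ on the vertex set $\{0,1,\dots,m\}$. The $m$ generators of $D$ are linearly independent, so they form a spanning tree. Rooting this tree at $0$ and then deleting $0$ leaves an alternating forest $T$. Up to sign, the dual basis consists of the indicator vectors of the sets $T_i$. Define $T'$ from $D'$ in the same way.

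Applying Lemma~\ref{duality} to~\eqref{basic} gives $\sum_{\rho\in G}\Phi_{\rho T}=\pm\sum_{\rho\in G}\Phi_{\rho T'}$. By Lemma~\ref{forest}, $T'=\rho T$ for some $\rho\in G$. The generators of $D'$ and $\rho D$ then agree up to sign. They all lie in the closure of $O$, so $D'=\rho D$.

(2) We have $|\alpha_j+\beta_j|\le2$ for all $j$, so $\tau$ is also almost consecutive. Use the coordinates $y_i=x_i$ for $i\in U$ and $y_i=-x_i$ for $i\in V$. If the values $j$ and $j+1$ are two positions apart, then the two steps between them have opposite signs. Hence each of the $m$ inequalities $\ip{r_j}x>0$ that define $D$ reads either $y_i>0$, or $y_i>y_k$ for steps $i,k$ of opposite signs.

Every $y_i$ appears on the larger side of some inequality, since otherwise it could be made negative without leaving $D$. So it appears there exactly once. Make $i$ a root if this inequality is $y_i>0$, and a child of $k$ if it is $y_i>y_k$. There are no cycles, because $D$ is nonempty. Thus $D=\Omega_T$ in the coordinates $y$ for an alternating forest $T$, and similarly $D'=\Omega_{T'}$. Equation~\eqref{basic} becomes the hypothesis of Lemma~\ref{forest}, which gives $D'=\rho D$.

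(3) The descents with $\pi(i+1)=\pi(i)-1$ correspond to the levels with $(\alpha_j,\beta_j)=(0,-1)$. Since $\pi$ and $\tau$ have the same signature and equally many descents, $\tau$ is also layered.

In a layered permutation, each downward step crosses exactly one level, and different downward steps cross different levels. The other $|U|$ levels have $(a_j,b_j)=(1,0)$, so their generators are the vectors $e_k$ for $k\in U$. Hence every cone $E$ on either side of~\eqref{basic} satisfies
\[
F_E(s)=\prod_{k\in U}\frac1{s_k}\ \prod_{i\in V}\frac1{f_i-s_i},
\]
where the $f_i$ are linear forms in the variables $s_k$, $k\in U$, and the tuple $(f_i)_{i\in V}$ determines $E$. Different tuples give linearly independent functions, as one sees by taking residues in the variables $s_i$, $i\in V$, one at a time. So $D'$ must appear on the left side of~\eqref{basic}.
\end{proof}

\section{Future Work}\label{Future}

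We have described all polynomial identities among pattern probabilities for $d\ge2$. The case $d=1$ of the equivalence of (a) and (b) in Theorem~\ref{Main} is still open.

\begin{conj}[Elizalde and Martinez~\cite{EM}]\label{EMconj}
If $\pi\approx\tau$, then $\pi\sim\tau$.
\end{conj}

Three examples show what a proof has to overcome. First, Proposition~\ref{orbits} fails for $d=1$, since every continuous $\mu$ on $\RR$ satisfies
\[
P_\mu(1243)=P_\mu(1324)+P_\mu(1423).
\]
Indeed, for $u,v,w>0$, the steps $(u,v,-w)$ give $1243$ exactly when $w<v$. This region splits into the part $w<u$, where $(u,-w,v)$ gives $1324$, and the part $u<w$, where $(v,-w,u)$ gives $1423$.

Second, the signature does not determine the class. A layered permutation is a sequence of decreasing runs of consecutive values. Those with run lengths $(1,2,2,1,2,2,1)$ and $(1,2,2,2,1,2,1)$ have the same signature. Their cuts divide them into factors of lengths $6,6$ and $8,4$, so they are not equivalent.

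Third, the conjecture is false if patterns are replaced by partial orders on the positions of the walk. Let $C$ be the event that $X_{2i-1}>-X_{2i}>0$ for $i=1,2,3$, and let $A$ and $B$ be the events $X_2+X_3>0$ and $X_4+X_5>0$. A cyclic shift of the three pairs of steps shows that $C\cap A$ and $C\cap B$ are equally likely. Hence so are $(C\cap A)\setminus B$ and $(C\cap B)\setminus A$. The first of these events forces $|X_3|$ to exceed four of the other $|X_i|$, and the second has no such step, so no permutation of the steps relates them. The mechanism is the one behind the equality of a ribbon Schur function with its reversal (see~\cite{BTW}). A proof of Conjecture~\ref{EMconj} must therefore use the fact that a pattern orders the positions totally.

\end{document}
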